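\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,enumitem,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bigtheorem*}{Main Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\MB}{\mathcal{M}_B}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\DB}{\mathbb{D}\partial}
\DeclareMathOperator{\tr}{tr}

\title[Dual boundary complexes via principal minors]{Dual boundary complexes of Betti moduli spaces over the two-sphere via principal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

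\begin{document}

\begin{abstract}
T. Su proved the weak geometric P=W conjecture for the generic Betti moduli spaces attached to a positive braid $\Delta\beta\Delta$ around one puncture of the two-sphere. We give a short proof of his theorem that uses no cell decomposition. Smoothness comes from a trace computation. Connectedness and the homotopy type of the dual boundary complex come from a linear recursion for principal minors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $M$ be a smooth complex quasi-projective variety, compactified by a simple normal crossing divisor. The incidences among the components of this divisor form the dual boundary complex $\DB M$. For the Betti moduli spaces of nonabelian Hodge theory, L. Katzarkov, A. Noll, P. Pandit and C. Simpson predicted that this complex recovers the sphere at infinity of the Hitchin base. In particular:

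\begin{conjecture*}[{\cite{KNPS15,Sim16}}, weak geometric P=W]
If $\MB$ is a smooth Betti moduli space of complex dimension $d$, then there is a homotopy equivalence $\DB\MB\sim S^{d-1}$.
\end{conjecture*}

Simpson \cite{Sim16} treated generic $SL_2$-character varieties of punctured spheres, by deleting subvarieties of the form $\bA^1\times Y$. In arbitrary rank, Su combined this method with A. Mellit's cell decomposition of braid varieties \cite{Mel19}. He settled a class of wild character varieties over $(\CC P^1,\infty)$ in \cite{Su21}, and the very generic tame character varieties in \cite{Su23}. For recent progress on the full conjecture, see \cite{HS26}. This article concerns the theorem of \cite{Su21}, of which we know no other proof.

\subsection*{Results}

Let $\beta$ be a positive braid with $n$ strands and $\ell$ crossings, and let $\Delta$ be the half twist. Closing $\Delta\beta\Delta$ around $\infty\in\CC P^1$ gives a Legendrian link $\Lambda$, say with $c$ components. For a rank one local system $L$ on $\Lambda$, let $\MB$ be the Betti moduli space with microlocal monodromy $L$ (Definition \ref{def:Betti}).

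\begin{bigtheorem*}[Theorem \ref{thm:main}; {\cite[Thm.~4.7]{Su21}}]
Suppose that $L$ is generic (Definition \ref{def:generic}) and $\MB\neq\varnothing$. Then $\MB$ is a smooth connected affine variety of dimension $d=\ell-n-c+2$, and $\DB\MB\sim S^{d-1}$.
\end{bigtheorem*}

The proof in \cite{Su21} decomposes a braid variety into cells indexed by walks in the symmetric group. It computes the torus action and the microlocal monodromy on every cell by a diagram calculus, and compares the two by a combinatorial identity. The details of these steps are in \cite{Su23}. Smoothness, connectedness and the homotopy type are all deduced from them.

We need none of these steps. The space $\MB$ is a torus quotient of a level set of the principal minors of a product of $\ell$ elementary matrices, with parameters $z_1,\dots,z_\ell$. Smoothness is checked by differentiating this product. Up to signs, the $k$-th factor changes only one principal minor, and it does so by the rule
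\[
x_k=\pm x_{k^-}z_k+r_k(z_1,\dots,z_{k-1}),
\]
where $\pm x_{k^-}$ is the previous value of that minor. We use this rule twice. First, the defining equations have squarefree, pairwise coprime leading monomials, which forces connectedness. Second, $x_k$ can replace the coordinate $z_k$ where $x_{k^-}\neq0$, while $z_k$ is unconstrained where $x_{k^-}=0$. This gives:

\begin{proposition*}[Proposition \ref{prop:filtration}]
One can pass from $\MB$ to an open torus $(\CC^*)^d$ by deleting at most $\ell$ closed subvarieties in turn, each of which is the total space of a line bundle.
\end{proposition*}

Such a deletion preserves the homotopy type of the dual boundary complex. We never need to know what the bases of these line bundles are.

Several ingredients come from earlier work. The deletion principle is Simpson's, and the plan of applying it until an open torus remains is Su's. Descriptions by principal minors appear in \cite{Kal06,SW21,GSW20}, and the $x_k$ are, up to sign, initial cluster variables in the last two of these. Recursions of the above shape are basic to \cite{GY18}. For reduced words, leading terms of these minors were used by A. Knutson \cite[Thm.~7]{Knu09}. Deriving freeness from a determinant, and smoothness from freeness, is a standard pattern for character varieties \cite{HLRV11,Boa14}, and \cite{Su21} proves freeness in this way too. Related smoothness and connectedness results for symplectic leaves are in \cite[App.~D]{LMY21}. What we add is a direct route through these ingredients that makes the cells unnecessary.

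No result of \cite{Su21,Su23,Mel19} is used, and we include a proof of the deletion principle. We quote only the dictionary between sheaves and flags \cite{STZ17}, standard facts on affine quotients, Buchberger's criterion, resolution of singularities, and the independence of $\DB M$ of the compactification.

\subsection*{Organization}

Section \ref{sec:sheaves} recalls the definitions. Section \ref{sec:matrices} gives equations for $\MB$ and proves smoothness. Section \ref{sec:minors} proves connectedness and constructs the line bundles. Section \ref{sec:dual} deduces the main theorem.

\section{Constructible sheaves and flags}\label{sec:sheaves}

We work over $\CC$ and write $[n]=\{1,\dots,n\}$. In $GL_n$, let $T$ be the diagonal torus, $B$ the upper triangular subgroup, and $U$, $U_-$ the upper and lower unitriangular subgroups. The matrix units are $E_{p,q}$. A permutation $w$ is identified with the matrix $e_j\mapsto e_{w(j)}$. We write $s_i=(i\ \,i+1)$, and $w_0$ for the longest permutation.

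\subsection{Microlocal monodromy}

Fix a word $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$, listing the crossings in the order in which they are met, and put
\[
w_{(k)}:=s_{i_1}\cdots s_{i_k}\quad(0\le k\le\ell),\qquad w:=w_{(\ell)}.
\]
The front of $\Lambda$ is the closure of $\Delta\beta\Delta$, drawn around $\infty$ and co-oriented towards it, with zero Maslov potential. Let $\fM_1$ be the moduli stack of constructible sheaves on $\CC P^1$ with micro-support at infinity in $\Lambda$, microlocal rank one, and zero stalk at the point $\infty$.

By \cite[Prop.~6.1]{STZ17}, such a sheaf is given along the braid by a vector space for each region and an injection of corank one across each arc. The only condition is that $0\to S\to W\oplus E\to N\to0$ be exact for the four spaces around each crossing. The region farthest from $\infty$ is a disk, and all other stalks embed in its stalk $V$. So $\fM_1$ classifies the following data:
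\begin{itemize}
\item an $n$-dimensional vector space $V$;
\item a complete flag in $V$ for each gap between cyclically consecutive crossings of $\Delta\beta\Delta$, such that the flags $F,F'$ on the two sides of a crossing $\sigma_i$ differ exactly in dimension $i$.
\end{itemize}
The \emph{microlocal monodromy} \cite[Def.~5.4]{STZ17} is the local system on $\Lambda$ with fiber $F_j/F_{j-1}$ on the $j$-th strand. Its transport through $\sigma_i$ is the identity for $j\neq i,i+1$. On the two crossing strands it is given by the isomorphisms induced by inclusion,
\[
F_i/F_{i-1}\xrightarrow{\ \sim\ }F'_{i+1}/F'_i,\qquad F_{i+1}/F_i\xleftarrow{\ \sim\ }F'_i/F'_{i-1}.
\]

\subsection{The Betti moduli space}

\begin{definition}\label{def:Betti}
For a rank one local system $L$ on $\Lambda$, let $\fM_L\subset\fM_1$ be the substack where the microlocal monodromy is isomorphic to $L$. The \emph{Betti moduli space} $\MB$ is the good moduli space of $\fM_L$.
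\end{definition}

Number the strands by their positions at the start of $\beta$. Since $\Delta^2$ is a pure braid, the $c$ components of $\Lambda$ correspond to the cycles $O\subset[n]$ of $w$. Choose $C\in T$ such that $L$ has holonomy $\prod_{j\in O}C_j$ along the component $O$.

\begin{definition}[Generic condition]\label{def:generic}
$L$ is \emph{generic} if, for every nonempty $w$-stable subset $J\subset[n]$,
\[
\det(C|_{\CC^J})=\det(w|_{\CC^J})\quad\Longleftrightarrow\quad J=[n].
\]
\end{definition}

A cycle $O$ contributes $(-1)^{|O|-1}$ to the determinant of $w$, so this is the condition of \cite[\S3]{Su21}. The semisimplicity also assumed in that paper is automatic in microlocal rank one. \textbf{From now on}, $L$ is generic.

\section{Betti moduli spaces and braid matrices}\label{sec:matrices}

\subsection{Braid matrices}

For $a\in\CC$, let $b_i(a):=(1+aE_{i,i+1})s_i$. Right multiplication by $b_i(a)$ changes two columns of a matrix $h$:
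\begin{equation}\label{eqn:columns}
(h_i,h_{i+1})\longmapsto(ah_i+h_{i+1},\,h_i).
\end{equation}
View an invertible matrix $h$ as a \emph{frame}, whose flag is spanned by its initial columns. By \eqref{eqn:columns}, every flag that differs from it exactly in dimension $i$ is the flag of $hb_i(a)$ for a unique $a$. Moreover, the microlocal monodromy carries the class of the $j$-th column of $h$ to that of the $s_i(j)$-th column of $hb_i(a)$.

For $z\in\bA^\ell$ and $0\le k\le\ell$, moving the transpositions to the right gives
\begin{equation}\label{eqn:product}
g_k(z):=b_{i_1}(z_1)\cdots b_{i_k}(z_k)=(1+z_1E_{p_1,q_1})\cdots(1+z_kE_{p_k,q_k})\,w_{(k)},
\end{equation}
where $p_k:=w_{(k-1)}(i_k)$ and $q_k:=w_{(k-1)}(i_k+1)$. Write $g:=g_\ell$. By the previous paragraph, $z\mapsto(g_k(z)B)_k$ identifies $\bA^\ell$ with the chains of flags along $\beta$ that start at the standard flag. The action of $T$ on these chains is $(t\cdot z)_k=t_{p_k}t_{q_k}^{-1}z_k$, because
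\begin{equation}\label{eqn:action}
g_k(t\cdot z)=t\,g_k(z)\,w_{(k)}^{-1}t^{-1}w_{(k)}.
\end{equation}

Now apply \eqref{eqn:product} to a word for $\Delta$. The pairs $(p_k,q_k)$ then run once through all pairs $p<q$, and the product of the corresponding root subgroups, in any order, is an isomorphism onto $U$. So crossing $\Delta$ turns a frame $h$ into $hu'w_0$, where $u'\in U$ parametrizes the possible chains of flags.

\subsection{Equations for the Betti moduli space}

Let $\delta_i$ be the upper left $i\times i$ minor. Let $\Omega\subset\bA^\ell$ be the open set where all $\delta_i(g)$ are nonzero. This is exactly the set where $g$ has a Gauss decomposition
\[
g=v\mu u,\qquad v\in U_-,\quad\mu\in T,\quad u\in U.
\]
The factors are unique and regular on $\Omega$, and $\delta_i(g)=\mu_1\cdots\mu_i$. Since $\det g=\det w=\det C$, the fiber $X:=\mu^{-1}(C)$ is the affine scheme
\begin{equation}\label{eqn:X}
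X=\{z\in\bA^\ell:\ \delta_i(g(z))=C_1\cdots C_i\ \text{ for }1\le i\le n-1\}.
\end{equation}
Let $T^w\subset T$ be the subgroup commuting with $w$. Scalars act trivially on $\bA^\ell$, and $H:=T^w/\CC^*$ is a torus of dimension $c-1$.

\begin{proposition}\label{prop:model}
We have $\fM_L\simeq[X/T^w]$ and $\MB\cong\operatorname{Spec}\CC[X]^H$.
\end{proposition}

\begin{proof}
Consider the flag at the start of $\Delta\beta\Delta$ and the flag at the start of $\beta$. They are separated by $\Delta$, so they are opposite. Hence $V$ has a basis, unique up to $T$, in which they are the flags of $w_0$ and $1$ respectively.

Carry the frame $w_0$ once around the braid. After the first $\Delta$ it lies in $w_0Uw_0\cap B=\{1\}$. After $\beta$ it is $g(z)$, and after the second $\Delta$ it is $g(z)u'w_0$, for unique $z\in\bA^\ell$ and $u'\in U$. The chain closes up if and only if $g(z)u'\in w_0Bw_0=U_-T$, that is, if and only if $z\in\Omega$ and $u'=u^{-1}$. These steps are valid in families, so $\fM_1\simeq[\Omega/T]$.

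The frame $w_0$ returns as $v\mu w_0$. Its column $e_j$, which lies on the strand numbered $j$, is thus replaced by $v\mu e_j\equiv\mu_je_j$ modulo $e_{j+1},\dots,e_n$. So the holonomy along a component $O$ is $\prod_{j\in O}\mu_j$.

By \eqref{eqn:action}, $\mu_j(t\cdot z)=t_jt_{w(j)}^{-1}\mu_j(z)$. For this action of $T$ on itself, the elements having the same products over cycles as $C$ form one orbit, with stabilizer $T^w$. Therefore $\fM_L\simeq[X/T^w]$. Finally, the good moduli space of an affine scheme modulo a torus is the spectrum of the ring of invariants \cite[Ex.~8.3]{Alp13}.
\end{proof}

\subsection{Free action and smoothness}

\begin{lemma}\label{lem:free}
If $t\in T$ fixes a point $z\in X$, then $t$ is scalar.
\end{lemma}

\begin{proof}
Put $t':=w^{-1}tw$. By \eqref{eqn:action}, $t\,vCu=vCu\,t'$. Uniqueness of the Gauss decomposition shows that $t'=t$ and that $t$ commutes with $v$ and $u$. Since $t\cdot z=z$, it now commutes with every factor in
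\[
(1+z_1E_{p_1,q_1})\cdots(1+z_\ell E_{p_\ell,q_\ell})\,w=vCu.
\]
Restrict to an eigenspace $\CC^J$ of $t$ and take determinants. The unipotent factors contribute $1$, so $\det(w|_{\CC^J})=\det(C|_{\CC^J})$. Genericity gives $J=[n]$.
\end{proof}

\begin{lemma}\label{lem:smooth}
$X$ is smooth.
\end{lemma}

\begin{proof}
We show that $\mu:\Omega\to\{t\in T:\det t=\det w\}$ is a submersion at every $z\in X$. Otherwise, some non-scalar diagonal matrix $t$ satisfies $\tr(t\,d\mu\,\mu^{-1})=0$ at $z$. As $\det\mu$ is constant, we may add a scalar to $t$ and assume $t\in T$. Put
\[
A:=v(z)\,t\,v(z)^{-1},\qquad A_k:=g_k(z)^{-1}A\,g_k(z).
\]
The matrix $v^{-1}(dg\,g^{-1})v=v^{-1}dv+d\mu\,\mu^{-1}+\mu(du\,u^{-1})\mu^{-1}$ has diagonal part $d\mu\,\mu^{-1}$. Hence $\tr(A\,dg\,g^{-1})=0$ at $z$. Since $(\partial g/\partial z_k)g^{-1}=g_{k-1}E_{i_k,i_k+1}g_{k-1}^{-1}$, this says that
\begin{equation}\label{eqn:entry}
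\text{the $(i_k+1,i_k)$ entry of $A_{k-1}$ vanishes, for $1\le k\le\ell$.}
\end{equation}

The matrix $A_\ell=u^{-1}tu$ is upper triangular. If $A_k$ is upper triangular, then $A_{k-1}=b_{i_k}(z_k)A_kb_{i_k}(z_k)^{-1}$ vanishes below the diagonal except possibly at $(i_k+1,i_k)$, so it is upper triangular by \eqref{eqn:entry}. Thus all $A_k$ lie in $B$. But $A_0=vtv^{-1}$ is also lower triangular with diagonal $t$, so $A=t$. Then $t$ preserves every flag $g_k(z)B$, so $t\cdot z=z$. This contradicts Lemma \ref{lem:free}.
\end{proof}

When a reductive group acts on an affine variety with trivial stabilizers, the quotient map is a principal bundle \cite[\S III.1]{Lun73}. So $X\to\MB$ is a principal $H$-bundle, and $\MB=X/H$ is smooth and affine.

\section{Principal minors and Betti moduli spaces over $(\CC P^1,\infty)$}\label{sec:minors}

\begin{proposition}\label{prop:filtration}
Suppose that $\MB\neq\varnothing$, and put $d:=\ell-n-c+2$.
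\begin{enumerate}
\item $\MB$ is connected.
\item There are open subsets $\MB^0\subset\MB^1\subset\dots\subset\MB^\ell=\MB$ such that $\MB^0\cong(\CC^*)^d$, and each $\MB^k\setminus\MB^{k-1}$ is empty or the total space of a line bundle.
\end{enumerate}
\end{proposition}

The bases of the line bundles are allowed to be singular or reducible. Both parts follow from the recursion below.

\subsection{The recursion}

For $k\in[\ell]$, let $k^-$ be the largest $j<k$ with $i_j=i_k$, or $0$ if there is none. Define
\[
x_0:=1,\qquad x_k:=\delta_{i_k}(g_k)\in\CC[z_1,\dots,z_k].
\]
By \eqref{eqn:action}, $T$ scales each $x_k$ by a character. By \eqref{eqn:columns}, we have $\delta_j(hb_i(a))=\pm\delta_j(h)$ for $j\neq i$, and $\delta_i(hb_i(a))=a\delta_i(h)+\delta_i(hs_i)$. Hence
\begin{equation}\label{eqn:recursion}
x_k=\pm x_{k^-}z_k+r_k,\qquad r_k\in\CC[z_1,\dots,z_{k-1}].
\end{equation}

Every $\sigma_i$ occurs in $\beta$. Indeed, if $\sigma_i$ were missing, then $\operatorname{diag}(2,\dots,2,1,\dots,1)$, with $i$ entries equal to $2$, would fix all of $\bA^\ell$. This is impossible by Lemma \ref{lem:free}, as $X\neq\varnothing$.

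Let $K\subset[\ell]$ be the set of positions of the last occurrences of $\sigma_1,\dots,\sigma_{n-1}$. Then $|K|=n-1$, and $\delta_{i_k}(g)=\pm x_k$ for $k\in K$. So the ideal of \eqref{eqn:X} is
\begin{equation}\label{eqn:ideal}
I=(x_k-\gamma_k:\ k\in K)\qquad\text{for some constants }\gamma_k\in\CC^*.
\end{equation}

\subsection{Connectedness}

\begin{proof}[Proof of Proposition \ref{prop:filtration}(1)]
Order monomials lexicographically, with $z_\ell>\dots>z_1$. By \eqref{eqn:recursion} and induction, the leading monomial of $x_k$ is $\prod_{j\le k,\ i_j=i_k}z_j$. So the generators in \eqref{eqn:ideal} have leading monomials
\[
m_i:=\prod_{j:\ i_j=i}z_j,\qquad1\le i\le n-1.
\]
These are pairwise coprime. By Buchberger's criterion \cite[Ch.~2, \S\S9--10]{CLO15}, the generators therefore form a Gr\"obner basis: the leading monomial of every nonzero element of $I$ is divisible by some $m_i$.

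Suppose that $X$ is disconnected. Then $\CC[z]/I$ has a nonconstant idempotent. Represent it by a polynomial $e$ whose leading monomial $m\neq1$ is as small as possible. The element $e^2-e\in I$ has leading monomial $m^2$, so some $m_i$ divides $m^2$. Since $m_i$ is squarefree, it divides $m$. Subtracting a multiple of the corresponding generator from $e$ then lowers $m$, a contradiction. So $X$ is connected, and so is $\MB=X/H$.
\end{proof}

\subsection{The open torus and the line bundles}

\begin{proof}[Proof of Proposition \ref{prop:filtration}(2)]
For $0\le k\le\ell$, define $H$-stable open sets
\[
V_k:=\{z\in\bA^\ell:\ x_{j^-}\neq0\text{ for all }j>k\},\qquad X_k:=X\cap V_k,
\]
and put $\MB^k:=X_k/H$. On $V_k$ we can solve \eqref{eqn:recursion} successively for $z_{k+1},\dots,z_\ell$, namely $z_j=\pm(x_j-r_j)/x_{j^-}$. Hence
\begin{equation}\label{eqn:coordinates}
(z_1,\dots,z_k,x_{k+1},\dots,x_\ell)
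\end{equation}
maps $V_k$ isomorphically onto the open subset of $\bA^\ell$ defined by the same inequalities. On the target, $x_j$ is read as a coordinate if $j>k$, and as a polynomial in $z_1,\dots,z_j$ if $j\le k$. The torus $H$ scales each coordinate in \eqref{eqn:coordinates} by a character.

Take $k=0$. The nonzero indices of the form $j^-$ are exactly the elements of $[\ell]\setminus K$. By \eqref{eqn:ideal}, the corresponding minors identify $X_0$ with $(\CC^*)^{\ell-n+1}$. The group $H$ acts through a homomorphism to this torus, which is injective by Lemma \ref{lem:free}. So $\MB^0$ is a torus of dimension $(\ell-n+1)-(c-1)=d$.

Take $k\ge1$, and give $Z_k:=X_k\setminus X_{k-1}$ its reduced structure. In the coordinates \eqref{eqn:coordinates}, it is defined by
\[
x_{k^-}=0,\qquad x_{j^-}\neq0\quad(j>k),\qquad x_j=\gamma_j\quad(j\in K).
\]
In these coordinates, the only $x_j$ that involves $z_k$ is $x_k$. By the first equation and \eqref{eqn:recursion}, we may replace $x_k$ by $r_k$ wherever it occurs. After that, no condition involves $z_k$. Thus
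\[
Z_k\cong\bA^1\times Y_k,\qquad Y_k:=Z_k\cap\{z_k=0\},
\]
equivariantly, where $H$ acts on $\bA^1$ by the character of $z_k$. So $\MB^k\setminus\MB^{k-1}=Z_k/H$ is the line bundle associated with this character and the principal $H$-bundle $Y_k\to Y_k/H$.
\end{proof}

\begin{example}
Let $n=2$ and $\beta=\sigma_1^3$. Then $H$ is trivial, $x_1=z_1$, $x_2=z_1z_2+1$ and $x_3=x_2z_3+z_1$. So $\MB$ is the cubic surface $z_1z_2z_3+z_1+z_3=C_1$. We delete the line $Z_3=\{z_1=C_1,\ z_2=-C_1^{-1}\}$ and then the line $Z_2=\{z_1=0,\ z_3=C_1\}$. What remains is the torus with coordinates $x_1,x_2$.
\end{example}

\section{Dual boundary complexes}\label{sec:dual}

\subsection{Background and the deletion principle}

Let $M$ be a smooth connected quasi-projective variety, and let $\overline M$ be a smooth projective compactification whose boundary $D$ is a simple normal crossing divisor. A \emph{stratum} is a connected component of an intersection of $j\geq1$ irreducible components of $D$, and it contributes a $(j-1)$-simplex to $\DB M$. The homotopy type of $\DB M$ depends only on $M$ \cite{Dan75,Pay13}.

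Two cases can be read off from the definition. The compactification $(\CC P^1)^d$ shows that $\DB(\CC^*)^d$ is the join of $d$ copies of $S^0$, which is $S^{d-1}$; here $S^{-1}=\varnothing$. For $Y$ smooth and connected, the compactification $\CC P^1\times\overline Y$ shows that $\DB(\bA^1\times Y)$ is a cone with vertex $\{\infty\}\times\overline Y$, hence contractible.

The next lemma and its proof are essentially those of Simpson \cite[Lem.~2.3, Prop.~2.6]{Sim16}.

\begin{lemma}\label{lem:delete}
Let $M$ be as above, and let $Z\subsetneq M$ be a closed subvariety isomorphic to the total space of a line bundle over a quasi-projective variety $Y$, possibly singular or reducible. Then $\DB M\sim\DB(M\setminus Z)$.
\end{lemma}

\begin{proof}
By noetherian induction, $Y$ has a finite increasing filtration by closed subsets whose successive differences are smooth and connected and trivialize the bundle. Delete the parts of $Z$ over these differences one at a time; each is closed in what remains of $M$. This reduces us to $Z\cong\bA^1\times Y$ with $Y$ smooth and connected. Then $\DB Z$ is contractible.

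By embedded resolution, choose $(\overline M,D)$ such that the closure $\overline Z$ is smooth and transverse to all strata. Blow up $\overline Z$. The preimage of $D$ and the exceptional divisor $E$ together form a simple normal crossing boundary for $M\setminus Z$. Its strata not contained in $E$ are the blow-ups of the strata of $D$. Its other strata are $E$ itself and projective bundles over the strata of $(\overline Z,D\cap\overline Z)$.

Hence $\DB(M\setminus Z)$ is obtained from $\DB M$ by attaching the cone over $\DB Z$ along its base. A cone over a contractible complex deformation retracts onto its base, and the lemma follows.
\end{proof}

\subsection{The homotopy type for the Betti moduli space}

\begin{theorem}\label{thm:main}
Suppose that $L$ is generic and $\MB\neq\varnothing$. Then $\MB$ is a smooth connected affine variety of dimension $d=\ell-n-c+2$, and $\DB\MB\sim S^{d-1}$.
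\end{theorem}

\begin{proof}
By Section \ref{sec:matrices}, $\MB$ is smooth and affine. By Proposition \ref{prop:filtration}, it is connected, hence irreducible, and it contains $\MB^0\cong(\CC^*)^d$ as an open subset. So it has dimension $d$, every $\MB^k$ is smooth and connected, and $\MB^k\setminus\MB^{k-1}$ is a proper closed subset of $\MB^k$. Lemma \ref{lem:delete} now gives
\[
\DB\MB=\DB\MB^\ell\sim\DB\MB^{\ell-1}\sim\dots\sim\DB\MB^0\sim S^{d-1}.\qedhere
\]
\end{proof}

\end{document}
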